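\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\cc}{{\mathcal C}}
\newcommand{\ci}{{\mathcal I}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\ck}{{\mathcal K}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cv}{{\mathcal V}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ind}{{\bf 1}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\val}[1]{\left|#1\right|}

\title{Maximum entropy copula with given values on a chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{copula, entropy, diagonal section, track, order statistics}
\subjclass[2020]{62H05, 60E05, 94A17}

\begin{document}

\begin{abstract}
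We find, in every dimension, the copula of maximum entropy among those with given values on an arbitrary totally ordered subset of the unit cube. Equivalently, we find the least informative coupling of arbitrary real distributions whose maximum has a given distribution. The optimal density and its entropy are explicit in terms of the root of one scalar equation. The entropy is finite if and only if a logarithmic integral converges and a bounded variation condition holds; the second condition is redundant for a diagonal section, but not in general. The solution extends to hierarchies of partial maxima. We also give an explicit necessary and sufficient condition for finite entropy when the distributions of any subfamily of the order statistics of the copula are given.
\end{abstract}

\maketitle

\section{Introduction}

A copula $C$ is the cumulative distribution function (cdf) of a vector $U=(U_1,\ldots,U_d)$ with uniform components on $I=[0,1]$. If $X$ has copula $C$ and marginal cdfs $F_1,\ldots,F_d$, then the cdf of $\max(X)=\max_i X_i$ is
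\begin{equation}\label{eq:track}
G(t)=C(F_1(t),\ldots,F_d(t)),\qquad t\in\R.
\end{equation}
Knowing the law of the maximum therefore amounts to knowing $C$ on a chain, that is, on a totally ordered subset of $I^d$. For equal continuous marginals this chain is the diagonal, and the information is the diagonal section $\delta(t)=C(t,\ldots,t)$. For unequal continuous marginals it is an increasing curve, called a track. Atoms create gaps in the curve.

The existence of copulas with given values on a track is due, in general dimension, to {\sc Cuculescu and Theodorescu} \cite{CT}. {\sc Ansari} \cite{An} gives a short construction for arbitrary marginals. {\sc Durante and Jaworski} \cite{DJ} and {\sc Jaworski} \cite{Ja} characterize the diagonal sections of absolutely continuous copulas. The corresponding result for strictly increasing tracks in dimension two was recently proved by {\sc Ouyang and Zhang} \cite{OZ}. {\sc Jaworski and Rychlik} \cite{JR} settle the question of absolute continuity when the laws of one or of all the order statistics of $U$ are given.

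The maximum entropy problem for the diagonal was solved by {\sc Butucea, Delmas, Dutfoy and Fischer} \cite{BDDF1}. They show that finite entropy is possible exactly when $\int_I|\log(t-\delta(t))|\,dt<+\infty$, and they compute the optimal density and its entropy. In \cite{BDDF2} they do the same when the laws of all $d$ order statistics are given, or equivalently for ordered vectors with given marginals; see also {\sc Arnold, Molchanov and Ziegel} \cite{AMZ} for $d=2$. These works use symmetric copulas and rest on the duality theory of {\sc Borwein, Lewis and Nussbaum} \cite{BLN}.

Our aim is to solve the problem under the constraint \eqref{eq:track}, with no assumption on $F_1,\ldots,F_d,G$ other than their compatibility. Put $h_i=F_i-G$. Suppose for the moment that there are densities $f_i$ and $g$, and leave aside the degenerate points. Define $\lambda(t)>0$ by
\[
\sum_{i=1}^d \frac{\lambda(t)f_i(t)}{h_i(t)+\lambda(t)}=g(t).
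\]
Then the optimal law has the following density with respect to the product of its marginals:
\begin{equation}\label{eq:intro}
p(x)=\lambda(\max(x))\prod_{i=1}^d\frac{1}{h_i(x_i)+\lambda(x_i)}
\exp\left(-\int_{x_i}^{\max(x)}\frac{f_i(t)\,dt}{h_i(t)+\lambda(t)}\right).
\end{equation}
The entropy of its copula is finite if and only if $\log\max(h_i,h_k)$ is $dG$-integrable for all $i\ne k$ and every $h_i\log h_i$ has bounded variation. Theorem \ref{theo:main} states this in general, with singular parts, atoms and zeros of the $h_i$ allowed. Its extension to hierarchies of maxima, Corollary \ref{cor:tree}, covers the problems of both \cite{BDDF1} and \cite{BDDF2}. The construction also extends the criterion of \cite{OZ} to all chains and all dimensions.

Theorem \ref{theo:os} treats the cases that lie between \cite{BDDF1} and \cite{BDDF2} in another sense: the laws of an arbitrary subfamily of the order statistics of $U$ are given, for instance the median, or the minimum and the maximum. Here we obtain an explicit criterion for finite entropy, but no closed form for the optimal density. We do not treat intermediate order statistics with unequal marginals.

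Several ingredients come from earlier work. Dividing the law of the maximum among the coordinates is the first step in \cite{An,OZ}; the role of $\lambda$ is to select the optimal division. Exponential kernels like those in \eqref{eq:intro} occur in \cite{BDDF1,BDDF2}, and their version with atoms is the product-limit formula for truncated data, see {\sc Woodroofe} \cite{Wo}. We prove optimality by the method of {\sc Csisz\'ar} \cite{Cs}, showing that $\log p$ has the same mean under all competitors of finite entropy. We pass from marginals with atoms to copulas through the checkerboard copula, whose entropy is studied by {\sc Lin et al.} \cite{LWZZ}.

The results are stated in Section \ref{sec:main}. Section \ref{sec:dens} shows that the proposed density satisfies the constraints, and Section \ref{sec:min} contains the entropy estimates. The two theorems are proved in Sections \ref{sec:proof} and \ref{sec:os}. Section \ref{sec:ex} gives examples, and the Appendix proves a decomposition lemma for monotone functions.

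\section{Main results}\label{sec:main}

Fix $d\ge2$ and write $[d]=\{1,\ldots,d\}$. We use the conventions $0\cdot\infty=0$ and $0\log0=0$. For probability measures $P,Q$, let $D(P|Q)=\int\log(dP/dQ)\,dP$ if $P\ll Q$, and $D(P|Q)=+\infty$ otherwise. We identify a copula with its measure and write $\ci(C)$ for its divergence from Lebesgue measure on $I^d$. The entropy of $C$ is $-\ci(C)$.

Let $\mu_1,\ldots,\mu_d,\nu$ be probability measures on $\R$ with cdfs $F_1,\ldots,F_d,G$, and let $\mu=\bigotimes_i\mu_i$. Denote by $\Pi$ the set of laws of vectors $X$ such that $X_i$ has law $\mu_i$ and $M=\max(X)$ has law $\nu$. Denote by $\cc^{F,G}$ the set of copulas satisfying \eqref{eq:track}. By \cite[Theorem 1]{An}, $\Pi$ is non-empty if and only if
\begin{equation}\label{eq:comp}
G\le F_i\quad\text{for all }i,\qquad\text{and}\qquad \nu\le\mu_1+\cdots+\mu_d.
\end{equation}
We always assume \eqref{eq:comp}.

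\begin{rem}\label{rem:chain}
Let $K\subset I^d$ be any chain and $C_0$ a copula. Then $\{C;\ C=C_0\text{ on }K\}$ is of the form $\cc^{F,G}$. Indeed, we may assume that $K$ is closed and contains $(0,\ldots,0)$ and $(1,\ldots,1)$. For $t\ge0$, let $F(t)$ be the largest $u\in K$ with $\sum_iu_i\le t$, let $F(t)=0$ for $t<0$, and put $G=C_0\circ F$. The components of $F$ and $G$ are cdfs satisfying \eqref{eq:comp}, and $F(\R)=K$.
\end{rem}

Let $A$ be the set of atoms of $\sum_i\mu_i$. Fix a $\sigma$-finite measure $\ell$ dominating the $\mu_i$, with $\ell(\{t\})=\ind_A(t)$ for all $t$. For absolutely continuous marginals one can take Lebesgue measure. Let $f_i$ and $g$ be the densities of $\mu_i$ and $\nu$ with respect to $\ell$; on $A$ they are the masses of the atoms. We set:
\[
f=\sum_{i=1}^df_i,\qquad h_i(t)=F_i(t)-G(t),\qquad H_i(t)=F_i(t)-G(t-).
\]
For $P\in\Pi$ we have $h_i(t)=P(X_i\le t<M)$ and $H_i(t)=P(X_i\le t\le M)$. Moreover:
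\begin{equation}\label{eq:H}
H_i=h_i\ \text{ on }A^c,\qquad H_i(t)=h_i(t)+g(t)=h_i(t-)+f_i(t)\ \text{ for }t\in A.
\end{equation}
With $\TV$ the total variation of a function on $\R$, define:
\begin{equation}\label{eq:J}
\cj(F,G)=\sum_{i<k}\int\val{\log\max(H_i,H_k)}d\nu+\sum_{i=1}^d\TV(h_i\log h_i)\in[0,+\infty].
\end{equation}
We also define:
\[
Z_i=\{t\notin A;\ h_i(t)=0\},\qquad \Sigma=\bigcup_{i<k}(Z_i\cap Z_k).
\]
Lemma \ref{lem:zero} shows that $\mu_i=\nu$ on $Z_i$. After setting all the densities to $0$ on an $\ell$-null set, we may therefore assume that they are finite, that $g\le f$ everywhere, that $f_i=g$ on $Z_i$, and, if $\nu(\Sigma)=0$, that $g=0$ on $\Sigma$.

Assume that $\nu(\Sigma)=0$. We split $\R$ into three sets:
\[
T_0=\{g=0\}\cup Z_1\cup\cdots\cup Z_d,\qquad T_\infty=\{g=f\}\setminus T_0,\qquad T_1=\R\setminus(T_0\cup T_\infty).
\]
Put $\lambda=0$ on $T_0$ and $\lambda=+\infty$ on $T_\infty$. On $T_1$, let $\lambda$ be the unique solution (see Lemma \ref{lem:local}) of:
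\begin{align}
\sum_{i=1}^d\frac{\lambda f_i}{h_i+\lambda}&=g,\quad\lambda>0,&&\text{on }T_1\setminus A,\label{eq:lc}\\
\lambda\left(1-\prod_{i=1}^d\Big(1-\frac{f_i}{h_i+\lambda}\Big)\right)&=g,\quad\lambda\ge g,&&\text{on }T_1\cap A.\label{eq:la}
\end{align}
Let $r_i=1/(h_i+\lambda)$ if $0<h_i+\lambda<+\infty$, and $r_i=0$ otherwise. Let $q_i=r_if_i\ind_A$ and, for $x<s$:
\[
E_i(x,s)=\exp\left(-\int_{(x,s)\setminus A}r_i\,d\mu_i\right)\prod_{t\in(x,s)\cap A}(1-q_i(t)).
\]
For non-empty $S\subset[d]$, put $\beta_S(t)=0$ if $t\notin A$ and $|S|\ge2$. In all other cases put:
\[
\beta_S(t)=\begin{cases}
\lambda(t)\prod_{i\in S}r_i(t)\prod_{i\notin S}(1-q_i(t))&\text{if }t\in T_1,\\
\ind_{\{|S|=1\}}&\text{if }t\in T_\infty,\\
\ind_{\{S=\{k\}\text{ for some }k\text{ with }t\in Z_k\}}&\text{if }t\in T_0.
\end{cases}
\]
Finally, with $S(x)=\{i;\ x_i=\max(x)\}$ and $F_i^{-1}$ the quantile function of $\mu_i$, we define:
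\begin{equation}\label{eq:p}
\begin{split}
p(x)&=\beta_{S(x)}(\max(x))\prod_{i\notin S(x)}r_i(x_i)\,E_i(x_i,\max(x)),\\
c^*(u)&=p\big(F_1^{-1}(u_1),\ldots,F_d^{-1}(u_d)\big).
\end{split}
\end{equation}
For absolutely continuous marginals and distinct $x_1,\ldots,x_d\in T_1$, this is \eqref{eq:intro}.

\begin{prop}\label{prop:dens}
If $\nu(\Sigma)=0$, then $P^*=p\,\mu$ belongs to $\Pi$, and $c^*$ is the density of a copula $C^*\in\cc^{F,G}$. If $\nu(\Sigma)>0$, then no $P\in\Pi$ satisfies $P\ll\mu$, and no copula in $\cc^{F,G}$ is absolutely continuous.
\end{prop}

The optimal value is $\cv(F,G)=\int(v_0+v_1)\,d\ell$, where:
\[
v_0=\begin{cases}
g\log\lambda-\sum_if_i\log(h_i+\lambda)&\text{on }T_1,\\
-\sum_{i:\,h_i>0}f_i\log h_i&\text{on }T_0,\\
0&\text{on }T_\infty,
\end{cases}
\]
\[
v_1(t)=\begin{cases}
g(t)-f(t)&\text{if }t\notin A,\\
\sum_ih_i(t-)\log(1-q_i(t))&\text{if }t\in A.
\end{cases}
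\]
For continuous marginals, $\int v_1\,d\ell=-(d-1)$.

\begin{theo}\label{theo:main}
Let $F_1,\ldots,F_d,G$ be any cdfs satisfying \eqref{eq:comp}.
\begin{itemize}
\item[a)] If $\cj(F,G)=+\infty$, then $D(P|\mu)=+\infty$ for all $P\in\Pi$, and $\ci(C)=+\infty$ for all $C\in\cc^{F,G}$.
\item[b)] If $\cj(F,G)<+\infty$, then $\nu(\Sigma)=0$, the functions $v_0,v_1$ are $\ell$-integrable, and
\[
\ci(C^*)=D(P^*|\mu)=\cv(F,G).
\]
For all $P\in\Pi$ with $D(P|\mu)<+\infty$ and all $C\in\cc^{F,G}$ with $\ci(C)<+\infty$, we have:
\begin{equation}\label{eq:pyth}
D(P|\mu)=\cv(F,G)+D(P|P^*),\qquad \ci(C)=\cv(F,G)+D(C|C^*).
\end{equation}
In particular, $P^*$ is the unique minimizer of $D(\cdot|\mu)$ on $\Pi$, and $C^*$ is the unique copula of maximum entropy in $\cc^{F,G}$.
\end{itemize}
\end{theo}

The theorem can be iterated. Let $\ct$ be a family of non-empty subsets of $[d]$ that contains $[d]$ and the singletons, and whose members are pairwise disjoint or nested. Write $M_B(x)=\max_{i\in B}x_i$, and let $(G_B,B\in\ct)$ be cdfs with $G_{\{i\}}=F_i$. Each $B\in\ct$ with $|B|\ge2$ is partitioned by its maximal proper subsets $B_1,\ldots,B_k$ in $\ct$. Assume that $(G_{B_1},\ldots,G_{B_k})$ and $G_B$ satisfy \eqref{eq:comp}, and let $\cj_B$, $\cv_B$, $p_B$ be the objects defined above for these data.

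\begin{cor}\label{cor:tree}
There is a law $P$ with $D(P|\mu)<+\infty$ under which $M_B$ has cdf $G_B$ for every $B\in\ct$ if and only if all the $\cj_B$ are finite. In that case the minimum of $D(P|\mu)$ over these laws is $\sum_B\cv_B$, and the unique minimizer has $\mu$-density $\prod_Bp_B(M_{B_1},\ldots,M_{B_k})$. The sum and the product are over $B\in\ct$ with $|B|\ge2$.
\end{cor}

The choice $G_{\{1,\ldots,k\}}=F_k$ for $k\in[d]$ expresses that $X_1\le\cdots\le X_d$ a.s. This is the problem of \cite{BDDF2}, now for marginals that need not have densities.

We turn to order statistics $U_{(1)}\le\cdots\le U_{(d)}$. Let $n\geq 1$ and $1\le k_1<\cdots<k_n\le d$. Given cdfs $G_1,\ldots,G_n$ on $I$, let $\cc^{\rm os}$ be the set of copulas for which $U_{(k_j)}$ has cdf $G_j$ for all $j$. Put $k_0=0$, $k_{n+1}=d+1$, $G_0=\ind_{(0,1]}$, $G_{n+1}=\ind_{\{1\}}$, and:
\[
m_j=k_{j+1}-k_j-1,\qquad N=\{0\le j\le n;\ m_j>0\},\qquad R(t)=td-\sum_{j=1}^nG_j(t).
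\]
For $j\in N$, $0\le s\le t\le1$ and $x\in I$, we define:
\begin{gather*}
\Delta_j(s,t)=\frac1{m_j}\Big(R(t)-R(s)-\sum_{l\in N\setminus\{j\}}m_l\big(G_{l+1}(t)-G_l(s)\big)_+\Big),\\
\overline L_j(x)=\inf_{s\le x\le t}\big(G_j(s)+\Delta_j(s,t)\big),\qquad
\underline L_j(x)=\sup_{s\le x\le t}\big(G_{j+1}(t)-\Delta_j(s,t)\big).
\end{gather*}
For $j\notin N$, put $\overline L_j=G_j$ and $\underline L_j=G_{j+1}$. With $j$ running from $1$ to $n$, let:
\[
\cj^{\rm os}=\sum_{j:\,k_j>1}\int_I\val{\log(\overline L_{j-1}-G_j)}dG_j+\sum_{j:\,k_j<d}\int_I\val{\log(G_j-\underline L_j)}dG_j.
\]

\begin{theo}\label{theo:os}
Assume that $\cc^{\rm os}$ is non-empty.
\begin{itemize}
\item[a)] If $\cj^{\rm os}=+\infty$, then $\ci(C)=+\infty$ for all $C\in\cc^{\rm os}$.
\item[b)] If $\cj^{\rm os}<+\infty$, then $\ci$ has a finite minimum on $\cc^{\rm os}$. It is attained at a unique copula, which is symmetric.
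\end{itemize}
\end{theo}

\section{Proof of Proposition \ref{prop:dens}}\label{sec:dens}

\begin{lem}\label{lem:zero}
Under any $P\in\Pi$, we have $X_i=M$ a.s.\ on $\{X_i\in Z_i\}\cup\{M\in Z_i\}$. In particular, $\mu_i$ and $\nu$ have the same restriction to $Z_i$.
\end{lem}

\begin{proof}
For $t\in Z_i$ we have $P(X_i\le t\le M)=0$. Fix a rational $y$. The measure $P(X_i\in\cdot\cap Z_i,\ X_i<y<M)$ is carried by $Z_i\cap(-\infty,y)$, and it vanishes on $(-\infty,t]$ for each $t$ in that set. Hence it is zero. Using the half-lines $[t,+\infty)$, we get likewise $P(M\in Z_i,\ X_i<y<M)=0$. Take the union over $y$. The last assertion follows since $\Pi\neq\emptyset$.
\end{proof}

Suppose that $\nu(\Sigma)>0$. By the lemma, under any $P\in\Pi$ two coordinates take the same value outside $A$ with positive probability. This event is $\mu$-null, so $P\not\ll\mu$. Moreover, since $F_i^{-1}(u)\le t$ is equivalent to $u\le F_i(t)$ for $u\in(0,1)$, the map
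\begin{equation}\label{eq:Q}
Q(u)=\big(F_1^{-1}(u_1),\ldots,F_d^{-1}(u_d)\big)
\end{equation}
sends Lebesgue measure to $\mu$, and it sends a copula $C$ into $\Pi$ if and only if $C\in\cc^{F,G}$. This proves the second assertion of the proposition. In the rest of this section, $\nu(\Sigma)=0$.

\begin{lem}\label{lem:local}
The function $\lambda$ is well defined and measurable. We have $r_iH_i\le1$ and $q_i\le1$. The functions $\pi_S=\beta_S\prod_{i\in S}f_i$ satisfy:
\begin{equation}\label{eq:pi}
\sum_S\pi_S=g,\qquad\sum_{S\ni i}\pi_S=f_i-h_ir_if_i.
\end{equation}
\end{lem}

\begin{proof}
On $T_1$ we have $0<g<f$. On $T_1\setminus A$ all the $h_i$ are positive, so the left side of \eqref{eq:lc} increases strictly from $0$ to $f$. On $T_1\cap A$, the left side of \eqref{eq:la} equals
\[
\sum_i\frac{\lambda f_i}{h_i+\lambda}\prod_{k<i}\Big(1-\frac{f_k}{h_k+\lambda}\Big).
\]
Since $h_k+g\ge f_k$ by \eqref{eq:H}, all the factors are non-negative and non-decreasing for $\lambda\ge g$. This rational function is at most $g$ at $\lambda=g$ and tends to $f$ at infinity. It is thus strictly increasing on $[g,+\infty)$ and takes the value $g$ once. Measurability follows from monotonicity.

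On $T_1$ we have $H_i\le h_i+\lambda$, on $T_0$ we have $H_i=h_i$, and on $T_\infty$ we have $r_i=0$. So $r_iH_i\le1$. As $f_i\le H_i$ on $A$, we get $q_i\le1$.

On $T_1$, the first identity in \eqref{eq:pi} is \eqref{eq:lc} or \eqref{eq:la}, and both sides of the second equal $\lambda r_if_i$. On $T_\infty$ the only terms are $\pi_{\{i\}}=f_i$, and $r_i=0$. Where $g=0$, the equality $h_i=0$ implies $f_i=0$, so that all the $\pi_S$ vanish and $h_ir_if_i=f_i$. Finally, a point of $T_0$ with $g>0$ lies in exactly one $Z_k$. There the only term is $\pi_{\{k\}}=f_k=g$, and $h_ir_i=\ind_{\{i\ne k\}}$. Thus \eqref{eq:pi} holds in all cases.
\end{proof}

We introduce the measures $\Lambda_i=r_i\mu_i$ and $\sigma_i=\sum_{S\not\ni i}\pi_S\,\ell$. The first may be infinite, but its atoms $q_i(t)$ are at most $1$. By \eqref{eq:pi}:
\begin{equation}\label{eq:dh}
dh_i=\mu_i-\nu=h_i\Lambda_i-\sigma_i .
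\end{equation}
In particular $h_i\Lambda_i$ and $\sigma_i$ have the same finite mass.

\begin{lem}\label{lem:kernel}
The kernel $K_i(s,dx)=\ind_{\{x<s\}}E_i(x,s)\Lambda_i(dx)$ has mass $1$ for $\sigma_i$-a.e.\ $s$, and $\int\sigma_i(ds)K_i(s,\cdot)=h_i\Lambda_i$.
\end{lem}

\begin{proof}
We drop the index $i$. Write $E(x,s]$ and $E[x,s)$ for the expression defining $E$ taken over the corresponding half-open intervals. Since $1-q\le e^{-q}$, we have $E(x,s)=0$ whenever $\Lambda((x,s))=+\infty$. We first prove that for all $x$:
\begin{equation}\label{eq:Eh}
\int_{(x,+\infty)}E(x,s)\,\sigma(ds)=h(x).
\end{equation}
Because $rh\le1$ and $h$ is right-continuous, $\Lambda$ is finite on a right neighbourhood of any point where $h>0$. Let $\tau=\sup\{s\ge x;\ \Lambda((x,s])<+\infty\}$. If $\tau=x$, then $h(x)=0$ and both sides of \eqref{eq:Eh} vanish. Suppose $\tau>x$. On $(x,\tau)$, the right-continuous function $s\mapsto E(x,s]$ has Stieltjes measure $-E(x,s)\Lambda(ds)$. Integration by parts and \eqref{eq:dh} give:
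\[
d\big(h(s)E(x,s]\big)=E(x,s)\big(dh(s)-h(s)\Lambda(ds)\big)=-E(x,s)\,\sigma(ds).
\]
Therefore:
\[
h(x)=\int_{(x,\tau)}E(x,s)\,\sigma(ds)+h(\tau-)E(x,\tau).
\]
If $\tau=+\infty$, the last term is zero. If $\tau<+\infty$, then $E(x,s)=0$ for $s>\tau$, and it suffices to show that the last term equals $\sigma(\{\tau\})E(x,\tau)$. This is clear if $E(x,\tau)=0$. Otherwise $\Lambda((x,\tau])<+\infty$, so $\Lambda$ is infinite on every right neighbourhood of $\tau$. Then $h(\tau)=0$, and \eqref{eq:dh} gives $\sigma(\{\tau\})=h(\tau-)$. This proves \eqref{eq:Eh}.

Fubini's theorem now gives $\int\sigma(ds)K(s,\cdot)=h\Lambda$. If $\Lambda([y,s))<+\infty$, then $K(s,[y,s))=1-E[y,s)\le1$. These intervals carry $K(s,\cdot)$, so $K(s,\R)\le1$. Since $\sigma$ and $h\Lambda$ have the same finite mass, equality holds $\sigma$-a.e.
\end{proof}

On the set $\{S(x)=S\}$, use the coordinates $s=\max(x)$ and $(x_i,i\notin S)$. By \eqref{eq:p}, the restriction of $p\,\mu$ to this set is:
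\begin{equation}\label{eq:disint}
\pi_S(s)\,\ell(ds)\prod_{i\notin S}K_i(s,dx_i).
\end{equation}
For $i\notin S$ we have $\pi_S\ell\le\sigma_i$, so the kernels in \eqref{eq:disint} have mass $1$ for $\pi_S\ell$-a.e.\ $s$. Hence the image of $p\,\mu$ by the maximum is $\sum_S\pi_S\ell=\nu$. Its $i$-th marginal is $\sum_{S\ni i}\pi_S\ell+h_i\Lambda_i=\mu_i$, by Lemma \ref{lem:kernel} and \eqref{eq:pi}. Thus $P^*\in\Pi$.

In particular, the integral of $p$ with respect to $\bigotimes_{k\ne i}\mu_k$ equals $1$ for $\mu_i$-a.e.\ $x_i$. So $c^*=p\circ Q$ is the density of a copula $C^*$. Its image by $Q$ is $P^*$, whence $C^*\in\cc^{F,G}$. This proves Proposition \ref{prop:dens}.

\section{The minimization problem}\label{sec:min}

Put $b_i=|\log H_i|\in[0,+\infty]$. We call $a\in\R^d$ an \emph{allocation} at $t$ if $0\le a_i\le f_i(t)$ and $\sum_ia_i=g(t)$. We set:
\[
\chi(t)=\min_{a\text{ allocation at }t}\ \sum_{i=1}^d(f_i(t)-a_i)\,b_i(t),\qquad \ck=\int\chi\,d\ell.
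\]
The minimum is reached by filling the coordinates in decreasing order of $b_i$, so $\chi$ is measurable. We shall solve the problem in terms of $\ck$, and compare $\ck$ with $\cj(F,G)$ in Section \ref{sec:proof}. Let $\kappa(x)=\min S(x)$ and:
\[
W(x)=\sum_{i\ne\kappa(x)}b_i(x_i).
\]
For $P\in\Pi$, the $\ell$-densities $a_i^P$ of the measures $P(M\in\cdot,\ \kappa=i)$ form an allocation a.e., and:
\begin{equation}\label{eq:W}
\E_P[W]=\int\sum_i(f_i-a_i^P)\,b_i\,d\ell.
\end{equation}

\begin{lem}\label{lem:lower}
For all $P\in\Pi$, we have $\ck\le\E_P[W]\le D(P|\mu)+d+\log d$.
\end{lem}

\begin{proof}
The first inequality follows from \eqref{eq:W}. For $\varepsilon>0$, let $\eta_i=1/(H_i+\varepsilon)$ and:
\[
\psi(x)=\prod_{i\ne\kappa(x)}\eta_i(x_i)\exp\left(-\int_{[x_i,\max(x)]}\eta_i\,d\mu_i\right).
\]
For any finite measure $\Lambda$ and $y\geq 0$, the set $\{x\le s;\ \Lambda([x,s])\le y\}$ has $\Lambda$-measure at most $y$. Hence $\int_{(-\infty,s]}e^{-\Lambda([x,s])}\Lambda(dx)\le1$. On $\{\kappa=k\}$, integrate first in the variables $x_i\le x_k$, $i\neq k$, and apply this bound with $\Lambda=\eta_i\mu_i$. Summing over $k$ gives $\int\psi\,d\mu\le d$. As $\log\psi$ is bounded, Jensen's inequality yields $\E_P[\log\psi]\le D(P|\mu)+\log d$. On the other hand:
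\[
\E_P\left[\int_{[X_i,M]}\eta_i\,d\mu_i\right]=\int H_i\eta_i\,d\mu_i\le1.
\]
So $\E_P[\sum_{i\ne\kappa}\log\eta_i(X_i)]\le D(P|\mu)+d+\log d$. Let $\varepsilon\downarrow0$ and use monotone convergence.
\end{proof}

\begin{lem}\label{lem:upper}
If $\ck<+\infty$, then $\nu(\Sigma)=0$, the functions $v_0$ and $v_1$ are $\ell$-integrable, and $\E_{P^*}[W]\le\ck+d$.
\end{lem}

\begin{proof}
At a point of $Z_i\cap Z_k$ with $i\neq k$ and $g>0$, we have $f_i=f_k=g$ and $b_i=b_k=+\infty$, so $\chi=+\infty$. Hence $\nu(\Sigma)=0$.

By \eqref{eq:disint}, the allocation associated with $P^*$ is $a_i^*=\sum_{\min S=i}\pi_S$. Let $\chi^*=\sum_i(f_i-a_i^*)b_i\geq 0$. We claim that:
\begin{equation}\label{eq:v}
\chi^*-f\le v_0\le\chi,\qquad -f\le v_1\le0.
\end{equation}
Since $\int f\,d\ell=d$, this and \eqref{eq:W} prove the lemma.

On $T_\infty$ and on $\{g=0\}$, there is only one allocation. At the other points of $T_0$, $a^*$ is the only allocation of finite cost. In these cases $v_0=\chi=\chi^*$. On $T_1$, the numbers $\lambda r_i$ and $r_iH_i$ lie in $(0,1]$, and for every allocation $a$:
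\[
v_0=\sum_i(f_i-a_i)b_i+\sum_i\Big(a_i\log(\lambda r_i)+(f_i-a_i)\log(r_iH_i)\Big).
\]
The second sum is non-positive, so $v_0\le\chi$. Next, $a_i^*=\lambda r_if_i\prod_{k<i}(1-q_k)\le f_i\,\lambda r_i$, and:
\[
f_i-a_i^*=f_ir_i\Big(h_i+\lambda\Big(1-\prod_{k<i}(1-q_k)\Big)\Big)\le f_i\,r_iH_i,
\]
where on $A$ we used \eqref{eq:la} and \eqref{eq:H}. Since $y\log y\ge-1/e$, the second sum is at least $-2f/e$ for $a=a^*$. This gives $v_0\ge\chi^*-f$.

The bound on $v_1$ is clear on $A^c$. For $t\in A$, the inequality $r_iH_i\le1$ reads $r_i(t)h_i(t-)\le1-q_i(t)$. If $q_i(t)=1$, then $h_i(t-)=0$. Otherwise:
\[
h_i(t-)\val{\log(1-q_i)}\le h_i(t-)\frac{r_if_i}{1-q_i}\le f_i.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:const}
Let $P\in\Pi$ satisfy $P\ll\mu$ and $\E_P[W]<+\infty$. Then $\log p$ is $P$-integrable and $\E_P[\log p]=\cv(F,G)$.
\end{lem}

\begin{proof}
We have $\ck<+\infty$, so Lemma \ref{lem:upper} applies. Write:
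\[
\log p(X)=\log\beta_{S(X)}(M)+\sum_{i\notin S(X)}\log r_i(X_i)+\sum_{i\notin S(X)}\log E_i(X_i,M).
\]
Each term is at most $W(X)$, because $r_iH_i\le1$, $E_i\le1$, and $\lambda r_i\le1$ on $T_1$. We can therefore take expectations term by term in $[-\infty,+\infty)$ and use Fubini's theorem.

Let $\pi_S^P$ be the $\ell$-density of $P(M\in\cdot,\ S(X)=S)$, and let $g_i=\sum_{S\ni i}\pi_S^P$. Since $P\ll\mu$, only singletons $S$ contribute on $A^c$. The measure $P(X_i\in\cdot,\ X_i<M)$ has density $f_i-g_i$. The probability $P(X_i<t<M)$ equals $h_i(t)$ for $t\notin A$, and $h_i(t-)-g(t)+g_i(t)$ for $t\in A$. By \eqref{eq:pi}, $\sum_ih_ir_if_i=f-g$ on $A^c$. Thus $\E_P[\log p]=\int\xi\,d\ell$ with:
\begin{multline*}
\xi=\sum_S\pi_S^P\log\beta_S+\sum_i(f_i-g_i)\log r_i\\
+\ind_{A^c}\,(g-f)+\ind_A\sum_i\big(h_i(\cdot-)-g+g_i\big)\log(1-q_i).
\end{multline*}
All the coefficients of the logarithms are non-negative. We check that $\xi=v_0+v_1$ a.e.

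On $T_1$, the product form of $\beta_S$ gives:
\[
\sum_S\pi_S^P\log\beta_S=g\log\lambda+\sum_ig_i\log r_i+\sum_i(g-g_i)\log(1-q_i).
\]
The total coefficients of $\log r_i$ and, on $A$, of $\log(1-q_i)$ are then $f_i$ and $h_i(\cdot-)$, as required. On $T_\infty$, we have $f=g\le\sum_ig_i\le f$. So $g_i=f_i$, only singletons contribute, and $\xi=0=v_0+v_1$. On $\{g=0\}$, all the $\pi_S^P$ vanish, and $f_i=0$ where $h_i=0$; the identity follows. At a.e.\ remaining point, which lies in exactly one $Z_k$, Lemma \ref{lem:zero} gives $g_k=f_k=g$. Only $S=\{k\}$ contributes, with $\beta_{\{k\}}=1$, and $\xi=-\sum_{i\ne k}f_i\log h_i+g-f=v_0+v_1$.

Hence $\E_P[\log p]=\cv(F,G)$, which is finite.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

\subsection{The finiteness criterion}
Let $w_i^+=(f_i-g)_+\,b_i$ and $w_i^-=(g-f_i)_+\,b_i$.

\begin{lem}\label{lem:TV}
For each $i$, the three quantities $\int w_i^+d\ell$, $\int w_i^-d\ell$ and $\TV(h_i\log h_i)$ are all finite or all infinite. If $A=\emptyset$, the first two are equal. Moreover, $\int b_i\,d\mu_i$ is finite if and only if $\int b_i\,d\nu$ is, and then $\TV(h_i\log h_i)<+\infty$.
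\end{lem}

\begin{proof}
For $0\le\varepsilon<1$ and $y\in I$, let $\Phi_\varepsilon(y)=\int_0^y|\log\max(z,\varepsilon)|\,dz$, so that $\Phi_0(y)=y-y\log y$. For $\varepsilon>0$, the function $\Phi_\varepsilon$ is of class $C^1$. So $\Phi_\varepsilon(h_i)$ has bounded variation, and its Stieltjes measure on $A^c$ is $\Phi_\varepsilon'(h_i)(f_i-g)\ell$. As it vanishes at $\pm\infty$, its positive and negative variations both equal half its total variation. The absolute value of every increment of $\Phi_\varepsilon$ increases to that of $\Phi_0$ as $\varepsilon\downarrow0$. By monotone convergence we get, for both signs:
\[
\frac12\TV(\Phi_0(h_i))=\int_{A^c}w_i^\pm\,d\ell+\sum_{t\in A}\big(\Phi_0(h_i(t))-\Phi_0(h_i(t-))\big)_\pm.
\]
Let $t$ be a jump of $h_i$, and let $x<y$ be the two numbers $h_i(t-)$, $h_i(t)$. By \eqref{eq:H}, at $t$ we have $y-x=|f_i-g|$, $y\le H_i$ and $H_i-x=\max(f_i,g)$. Hence:
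\begin{align*}
0\le\Phi_0(y)-\Phi_0(x)-|f_i-g|\,b_i&=\int_x^y\log\frac yz\,dz+(y-x)\log\frac{H_i}y\\
&\le(y-x)+(H_i-y)\le f_i+g.
\end{align*}
Therefore $\int w_i^\pm d\ell\le\frac12\TV(\Phi_0(h_i))\le\int w_i^\pm d\ell+2$. Since $h_i$ has bounded variation, the first two assertions follow. The last one follows from $w_i^+\le f_ib_i\le gb_i+w_i^+$ and $w_i^-\le gb_i\le f_ib_i+w_i^-$.
\end{proof}

\begin{lem}\label{lem:KJ}
We have $\ck<+\infty$ if and only if $\cj(F,G)<+\infty$.
\end{lem}

\begin{proof}
Let $\hat b=\max_{i<k}|\log\max(H_i,H_k)|$, which is the second largest of the $b_i$. We claim that:
\[
\sum_iw_i^+\le\chi\le\sum_iw_i^++(d-1)g\hat b,\qquad g\hat b\le\chi+\sum_iw_i^-.
\]
Together with Lemma \ref{lem:TV}, this gives the result. Fix $t$ and relabel so that $b_1\ge b_2\ge\cdots\ge b_d$. The first inequality holds because $a_i\le g$ for every allocation. For the second, take an allocation with $a_1=\min(f_1,g)$. Its cost is at most $w_1^++\sum_{i\ge2}f_ib_i$, and $f_ib_i\le w_i^++g\hat b$ for $i\ge2$. For the third, every allocation satisfies $a_1+a_2\le g$, so:
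\[
g\hat b\le\sum_{i=1}^2(g-a_i)b_i\le\sum_{i=1}^2\big((f_i-a_i)b_i+w_i^-\big).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}
If $C\in\cc^{F,G}$, its image $P$ by the map \eqref{eq:Q} belongs to $\Pi$. Since divergence does not increase under a measurable map, $D(P|\mu)\le\ci(C)$. Part a) thus follows from Lemmas \ref{lem:lower} and \ref{lem:KJ}.

Assume $\cj(F,G)<+\infty$. By Lemmas \ref{lem:KJ} and \ref{lem:upper}, we can apply Lemma \ref{lem:const} to $P^*$. This gives $\ci(C^*)=D(P^*|\mu)=\E_{P^*}[\log p]=\cv(F,G)$. Let $P\in\Pi$ have finite divergence. By Lemma \ref{lem:lower}, Lemma \ref{lem:const} also applies to $P$. In particular $p>0$ $P$-a.s., so $P\ll P^*$ and:
\[
D(P|P^*)=D(P|\mu)-\E_P[\log p]=D(P|\mu)-\cv(F,G).
\]
If $C\in\cc^{F,G}$ has $\ci(C)<+\infty$ and image $P$, then $\int\log c^*\,dC=\E_P[\log p]=\cv(F,G)$. The same computation gives the second identity in \eqref{eq:pyth}. Uniqueness follows, since $D$ vanishes only when its two arguments are equal.

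\subsection{Proof of Corollary \ref{cor:tree}}
We use induction on $d$, the case of one coordinate being trivial. Let $B_1,\ldots,B_k$ be the maximal proper subsets of $[d]$ in $\ct$. Let $P$ satisfy the constraints, and let $P_l$ be its marginal on the block $B_l$. The chain rule gives, in $[0,+\infty]$:
\[
D(P|\mu)=D\Big(P\,\Big|\bigotimes_lP_l\Big)+\sum_lD\Big(P_l\,\Big|\bigotimes_{i\in B_l}\mu_i\Big).
\]
Take images by $(M_{B_1},\ldots,M_{B_k})$ in the first term. By Theorem \ref{theo:main}, this term is infinite if $\cj_{[d]}=+\infty$, and at least $\cv_{[d]}$ otherwise. With the induction hypothesis, we obtain the necessity of the condition and the lower bound $\sum_B\cv_B$.

Conversely, let $P_l^*$ be the optimal laws on the blocks, and consider the law $p_{[d]}(M_{B_1},\ldots,M_{B_k})\bigotimes_lP_l^*$. The integral of $p_{[d]}$ in all variables but one equals $1$, so this law has block marginals $P_l^*$. It thus satisfies all the constraints, and it attains the lower bound. It is the only minimizer by strict convexity of $D(\cdot|\mu)$.

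\section{Proof of Theorem \ref{theo:os}}\label{sec:os}

We need the following special case of our results, which for Lipschitz cdfs is also contained in \cite{BDDF2}.

\begin{lem}\label{lem:pair}
Let $F_1\ge F_2$ be continuous cdfs. The integrals $\int|\log(F_1-F_2)|\,dF_i$, $i=1,2$, are both finite or both infinite. They are finite if and only if there is a coupling $P$ of $\mu_1$ and $\mu_2$ with $X_1\le X_2$ a.s.\ and $D(P|\mu_1\otimes\mu_2)<+\infty$.
\end{lem}

\begin{proof}
Take $d=2$ and $G=F_2$. Then $\Pi$ is the set of ordered couplings and $h_2=0$. Apply Theorem \ref{theo:main} and Lemma \ref{lem:TV}.
\end{proof}

Let $\cl$ be the set of families $L=(L_j,j\in N)$ of non-decreasing functions on $I$ such that:
\[
G_{j+1}\le L_j\le G_j,\qquad\sum_{j\in N}m_jL_j=R.
\]
Each $C\in\cc^{\rm os}$ provides an element of $\cl$: take for $L_j$ the average of the cdfs of $U_{(k)}$ over $k_j<k<k_{j+1}$. Since $\sum_jm_jL_j(t)+\sum_{j=1}^nG_j(t)=td$, the functions $G_1,\ldots,G_n$ and the components of any $L\in\cl$ are $d$-Lipschitz cdfs. If $N=\emptyset$, the next two lemmas are not needed.

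\begin{lem}\label{lem:env}
For $j\in N$ and $x\in I$, we have $\overline L_j(x)=\max_{L\in\cl}L_j(x)$ and $\underline L_j(x)=\min_{L\in\cl}L_j(x)$.
\end{lem}

\begin{proof}
For $L\in\cl$ and $s\le t$, we have $L_l(t)-L_l(s)\ge(G_{l+1}(t)-G_l(s))_+$ for all $l\in N$. Hence:
\begin{equation}\label{eq:Delta}
\big(G_{j+1}(t)-G_j(s)\big)_+\le L_j(t)-L_j(s)\le\Delta_j(s,t).
\end{equation}
For $s\le x\le t$, this gives $G_{j+1}(t)-\Delta_j(s,t)\le L_j(x)\le G_j(s)+\Delta_j(s,t)$. Using also $\Delta_j(x,x)=0$, we obtain $G_{j+1}\le\underline L_j\le L_j\le\overline L_j\le G_j$.

To see that the bounds are attained, we apply Lemma \ref{lem:hall} with lower bounds $m_lG_{l+1}$ and upper bounds $m_lG_l$, after modifying one bound of index $j$.

For $y=\overline L_j(x)$, replace the lower bound of index $j$ by $m_j\max(G_{j+1},y\ind_{[x,1]})$, which is at most $m_jG_j$. In view of \eqref{eq:Delta}, condition \eqref{eq:hall} reduces to $y-G_j(s)\le\Delta_j(s,t)$ for $s\le t$ and $t\ge x$. For $s\le x$ this holds by definition of $y$. For $s>x$ the left side is non-positive.

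For $y=\underline L_j(x)$, replace instead the upper bound of index $j$ by $m_j\min(G_j,y)$ on $[0,x]$. Condition \eqref{eq:hall} reduces to $G_{j+1}(t)-y\le\Delta_j(s,t)$ for $s\le t$ and $s\le x$. For $t\ge x$ this holds by definition of $y$. For $t<x$ the left side is non-positive.
\end{proof}

The extremal family depends on $j$ and $x$. However, a single family comes within a fixed power of all the extremal gaps.

\begin{lem}\label{lem:mix}
There are $L^*\in\cl$ and $\gamma>0$ such that, for $j\in N$:
\[
L_j^*-G_{j+1}\ge\gamma(\overline L_j-G_{j+1})^3\ \text{ if }j<n,\qquad
G_j-L_j^*\ge\gamma(G_j-\underline L_j)^3\ \text{ if }j>0.
\]
\end{lem}

\begin{proof}
For each $j\in N$, each integer $k\ge1$ and each $x\in2^{-k}\{1,\ldots,2^k\}$, choose an element of $\cl$ attaining $\overline L_j(x)$ and one attaining $\underline L_j(x)$. Give each of them the weight $4^{-k}/(2|N|)$. The weights sum to $1$, and the weighted sum $L^*$ belongs to $\cl$.

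Let $j\in N$ with $j<n$. The functions $L_j-G_{j+1}$, $L\in\cl$, are non-negative and $d$-Lipschitz, and so is their supremum $\omega=\overline L_j-G_{j+1}$. Fix $t$ with $\omega(t)>0$, and choose $k\ge1$ with $\omega(t)/8<2^{-k}d\le\omega(t)/4$. Let $x$ be a grid point of level $k$ with $|x-t|\le2^{-k}$. The element $L$ chosen to attain $\overline L_j(x)$ satisfies:
\[
L_j(t)-G_{j+1}(t)\ge\omega(x)-2^{-k}d\ge\omega(t)/2.
\]
Multiplying by its weight gives the first inequality with $\gamma=1/(256\,d^2|N|)$. The same argument applied to $G_j-L_j$ gives the second.
\end{proof}

For a random vector $Y$ in a unit cube, write $\ci(Y)$ for the divergence of its law from Lebesgue measure. This quantity is convex in the law and does not increase when coordinates are deleted. It bounds from above the divergence of the law from the product of its marginals.

\begin{proof}[Proof of a)]
Let $U$ have cdf $C\in\cc^{\rm os}$ with $\ci(C)<+\infty$. Sorting sends Lebesgue measure to a law with density at most $d!$, so $\ci(U_{(1)},\ldots,U_{(d)})\le\ci(C)+\log d!$. Let $k_j>1$. Let $\theta$ be independent of $U$ and uniform on $\{k_{j-1}+1,\ldots,k_j-1\}$ if this set is non-empty, and let $\theta=k_{j-1}$ otherwise. The ordered pair $(U_{(\theta)},U_{(k_j)})$ has finite $\ci$, and the cdf of $U_{(\theta)}$ lies between $G_j$ and $\overline L_{j-1}\le1$. Lemma \ref{lem:pair} gives $\int|\log(\overline L_{j-1}-G_j)|\,dG_j<+\infty$. For $k_j<d$, the same argument with the ranks just above $k_j$ gives $\int|\log(G_j-\underline L_j)|\,dG_j<+\infty$. Hence $\cj^{\rm os}<+\infty$.
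\end{proof}

\begin{proof}[Proof of b)]
Consider the list $L_0^*\ge G_1\ge L_1^*\ge\cdots\ge G_n\ge L_n^*$, in which $L_j^*$ is omitted for $j\notin N$. By Lemma \ref{lem:mix} and the assumption, any two consecutive terms satisfy the condition of Lemma \ref{lem:pair}. Join the resulting ordered couplings into a Markov chain $V_0\le Y_1\le V_1\le\cdots\le Y_n\le V_n$, where $Y_j$ has cdf $G_j$ and $V_j$, $j\in N$, has cdf $L_j^*$. Its divergence from the product of its marginals is the sum of those of the couplings. The marginal densities are bounded, so the chain has finite $\ci$.

Given $Y=(Y_1,\ldots,Y_n)$, draw for each $j\in N$ a sample of size $m_j$ from the conditional law of $V_j$ given $Y$, all draws being conditionally independent. Together with $Y$, they form a vector $U'\in I^d$ whose $k_j$-th order statistic is $Y_j$. By the chain rule:
\[
\ci(U')=\ci(Y)+\sum_{j\in N}m_j\big(\ci(Y,V_j)-\ci(Y)\big)<+\infty.
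\]
Permute the coordinates of $U'$ uniformly at random. This preserves the order statistics and does not increase $\ci$. Each coordinate then has cdf $(\sum_{j=1}^nG_j+R)/d$, which is the identity. We have found a copula in $\cc^{\rm os}$ with finite $\ci$.

By \cite[Theorem 2.1]{Cs}, the divergence from a fixed law attains its infimum on any convex set of laws that is closed in total variation, provided this infimum is finite. This applies to $\cc^{\rm os}$. The minimizer is unique by strict convexity, and it is therefore invariant under permutations.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{The diagonal}
Take $F_i(t)=t$ and $G=\delta$ on $I$, and put $h(t)=t-\delta(t)$. By Lemma \ref{lem:TV}, $\cj(F,G)$ is finite if and only if $\int_I|\log h|\,dt$ is. Equation \eqref{eq:lc} gives $\lambda=h\delta'/(d-\delta')$. So $r_i=r=(d-\delta')/(dh)$, and a.e.:
\[
c^*(u)=\frac{\delta'(\max(u))}d\prod_{u_i\ne\max(u)}r(u_i)\exp\Big(-\int_{u_i}^{\max(u)}r(t)\,dt\Big).
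\]
Since $\int_I(1-\delta')|\log h|\,dt=0$ by Lemma \ref{lem:TV}, we find:
\[
\cv(F,G)=\int_I\Big((d-1)|\log h|+\delta'\log\delta'+(d-\delta')\log(d-\delta')\Big)dt-d\log d-(d-1).
\]
This is the main theorem of \cite{BDDF1}.

\subsection{Bivariate chains}
For $d=2$, equations \eqref{eq:lc} and \eqref{eq:la} become the quadratic equation:
\[
(f-g)\lambda^2+\big((f_1-g)h_2+(f_2-g)h_1-f_1f_2\ind_A\big)\lambda-gh_1h_2=0.
\]
We now show that the variation term in \eqref{eq:J} cannot be dropped. On $I$, take $G(t)=t$ and $F_2(t)=t+t(1-t)/2$.

If $F_1=G$, then $h_1=0$ and $\cj(F,G)<+\infty$. So the entropy is finite although $\int|\log h_1|\,d\nu=+\infty$.

Now let $B\subset I$ be a countable closed set containing $0$ and $1$, whose complementary intervals have lengths $l_k$ proportional to $1/(k\log^2k)$, $k\ge2$. Take $F_1(t)=t+\operatorname{dist}(t,B)/2$. Both $F_1$ and $F_2$ have slopes in $[1/2,3/2]$, so \eqref{eq:comp} holds. We have $\nu(\Sigma)=0$, and the integral in \eqref{eq:J} is at most $\int_I|\log h_2|\,dt<+\infty$. But:
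\[
\TV(h_1\log h_1)\ge\sum_k\frac{l_k}4\val{\log\frac{l_k}4}=+\infty.
\]
Thus $\cc^{F,G}$ contains absolutely continuous copulas, and none of them has finite entropy. Comparing the two cases shows that enlarging a gap $h_i$ can destroy finiteness, which cannot happen for diagonal sections.

\subsection{A single order statistic}
Let $n=1$, $k_1=k$ with $1<k<d$, and write $G=G_1$. Then $\overline L_0=\min(1,R/(k-1))$ and $\underline L_1=(R-k+1)_+/(d-k)$. Since $\int|\log G|\,dG=\int|\log(1-G)|\,dG=1$, the condition of Theorem \ref{theo:os} is that both integrals
\[
\int_I\val{\log\big(td-kG(t)\big)}dG(t),\qquad
\int_I\val{\log\big((1-t)d-(d-k+1)(1-G(t))\big)}dG(t)
\]
are finite. For $k=d$ only the first one is required, and for $k=1$ only the second.

\section{Appendix -- Decomposition of a monotone function}

The following lemma is a continuous version of the classical feasibility criterion for preemptive scheduling, see {\sc Horn} \cite{Ho}.

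\begin{lem}\label{lem:hall}
Let $N$ be a finite set. Let $R$ and $\underline\phi_j\le\overline\phi_j$, $j\in N$, be non-decreasing functions on $I$ vanishing at $0$, with $\underline\phi_j(1)=\overline\phi_j(1)=m_j$ and $R(1)=\sum_jm_j$. Assume that:
\begin{equation}\label{eq:hall}
R(t)-R(s)\ge\sum_{j\in N}\big(\underline\phi_j(t)-\overline\phi_j(s)\big)_+\qquad\text{for all }s\le t.
\end{equation}
Then there are non-decreasing functions $\phi_j$ with $\underline\phi_j\le\phi_j\le\overline\phi_j$ and $\sum_j\phi_j=R$.
\end{lem}

\begin{proof}
By compactness of $\prod_j[0,m_j]^I$, it suffices to satisfy the requirements on an arbitrary finite set $0=t_0<\cdots<t_n=1$. Give cell $k\in\{1,\ldots,n\}$ the capacity $R(t_k)-R(t_{k-1})$. For each $j$ we distribute the Lebesgue measure of $(0,m_j]$ among the cells. The point $y$ is allowed in the window of cells that starts at the first $k$ with $y\le\overline\phi_j(t_k)$ and ends at the first $k$ with $y\le\underline\phi_j(t_k)$. There are finitely many windows, and they are non-empty.

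The window of $y$ lies in $\{k+1,\ldots,l\}$ if and only if $\overline\phi_j(t_k)<y\le\underline\phi_j(t_l)$. So by \eqref{eq:hall}, the mass confined to an interval of cells is at most the capacity of that interval. The same then holds for any set of cells, by splitting it into maximal intervals. By the max-flow min-cut theorem, all the mass can be distributed. As the total mass equals the total capacity, every cell is full.

Let $\phi_j(t_k)$ be the mass of index $j$ placed in the cells $1,\ldots,k$. It includes all $y\le\underline\phi_j(t_k)$ and no $y>\overline\phi_j(t_k)$, and $\sum_j\phi_j(t_k)=R(t_k)$.
\end{proof}

\end{document}
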